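\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bH}{\overline{H}}
\newcommand{\wed}{{\textstyle\bigwedge}}
\DeclareMathOperator{\lcdef}{lcdef}
\DeclareMathOperator{\Ish}{Ish}
\DeclareMathOperator{\Pyr}{Pyr}
\DeclareMathOperator{\Kap}{Cap}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\codim}{codim}

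\begin{document}

\title[Universality of Lefschetz morphisms for toric varieties]{Universality of Lefschetz morphisms and local cohomological defects of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A long exact sequence of Kim and Venkatesh relates the local cohomology of an affine toric variety to the Lefschetz morphism on the singular cohomology of a projective toric variety. We classify these Lefschetz morphisms below the middle degree, and show that any finitely many of them occur for cones with the same face lattice. This range of degrees is optimal. We also find all indecomposable summands of the Lefschetz morphism, in all degrees. Finally, we prove that every nonempty subset of $\{0,\ldots,n-3\}$ is the exact set of local cohomological defects of some combinatorial type of $n$-dimensional cones.
\end{abstract}

\maketitle

\section{Introduction}

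The main theorem of Kim and Venkatesh in \cite{KV2} is an exact sequence which computes local cohomology on an affine toric variety from a Lefschetz morphism on a projective one. In this article we determine which sequences occur, in the range of degrees that governs the local cohomological dimension, and how much they can vary when the face lattice is fixed. Varieties are complex, cones are strongly convex, and all cones and polytopes are rational.

For a closed subvariety $X$ of a smooth variety $Y$, the \emph{local cohomological defect} \cite{PS} is
\[ \lcdef(X)=\max\{q:\mathcal{H}^q_X(\mathcal{O}_Y)\neq0\}-\codim_YX. \]
Let $X$ be the affine toric variety of a full-dimensional cone $\sigma$ of dimension $n\geq3$. Then $0\leq\lcdef(X)\leq n-3$ by \cite{DT}. The \emph{Ishida complex} $\Ish^l_\sigma$ has the term $\bigoplus_\mu\wed^{l-i}\mu^\perp$ in degree $i$, where $\mu$ runs over the $i$-dimensional faces of $\sigma$, and its differentials are contractions. Using \cite{Is,MP}, it is shown in \cite[Proposition 1.3]{KV2} that
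\begin{equation}\label{eq:lcdef}
\lcdef(X)=\max\{i+l-\dim\tau:\ \tau\text{ a face of }\sigma,\ H^i(\Ish^l_\tau)\neq0\},
\end{equation}
where each $\tau$ is regarded as a cone in its own linear span.

\subsection{Lefschetz morphisms below the middle degree}
Put $d=n-1$. Subdividing $\sigma$ along an interior ray $\rho$ creates an exceptional divisor $E$, a projective toric variety of dimension $d$ polarized by $-E|_E$. Every polarized projective toric variety arises this way. Let $H^{p,q}(E)=H^q(E,\underline{\Omega}^p_E)$ be the Hodge-graded pieces of its singular cohomology, and let $L$ be the cup product with the polarization. After dualizing, \cite[Theorem 1.4]{KV2} gives exact sequences
\begin{equation}\label{eq:KV}
H^{p-1,q-1}(E)\xrightarrow{L}H^{p,q}(E)\to H^{d-q}(\Ish^{n-p}_\sigma)^\vee\to H^{p-1,q}(E)\xrightarrow{L}H^{p,q+1}(E)
\end{equation}
for $1\leq p\leq d$. Moreover, $L$ is injective on $H^{p,p}(E)$ for $2p<d$ \cite[Proposition 1.5]{KV2}. A nonzero middle term in \eqref{eq:KV} contributes $d-p-q$ to \eqref{eq:lcdef}, so the sequences that matter for the defect are those with $p+q<d$. We collect them in one object.

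\begin{defi}
A \emph{module} is a finite-dimensional bigraded vector space $A$ with an operator $L$ of bidegree $(1,1)$. We write $A^k=\bigoplus_{p+q=k}A^{p,q}$ for its part of \emph{degree} $k$, and set
\[ \Lambda_d(A)=A^{<d}\oplus LA^{d-2}\subset A/A^{>d}. \]
Let $\bH(E)$ be the quotient of $\bigoplus H^{p,q}(E)$ by the span of the powers of the polarization, and let $\Lambda(E)=\Lambda_d(\bH(E))$. A module $A$ is \emph{admissible} in dimension $d$ if
\begin{enumerate}
\item $A^{p,q}=0$ unless $1\leq p\leq q$ and $p+q\leq d$,
\item $A$ is generated in degrees less than $d$, and
\item $L\colon A^{p,p}\to A^{p+1,p+1}$ is injective for $2p+2\leq d$.
\end{enumerate}
\end{defi}

For $p+q<d$, the module $\Lambda(E)$ determines the first four terms of \eqref{eq:KV} and the ranks of all four maps. Our main result classifies these modules, even within a single combinatorial type.

\begin{theo}\label{theo:main}
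Let $n=d+1\geq4$. The module $\Lambda(E)$ is always admissible. Conversely, let $A_1,\ldots,A_r$ be any admissible modules. Then there are $n$-dimensional cones $\sigma_1,\ldots,\sigma_r$ with isomorphic face lattices, and interior rays $\rho_s\subset\sigma_s$, whose exceptional divisors satisfy
\[ \Lambda(E_s)\simeq A_s\qquad\text{for }s=1,\ldots,r. \]
\end{theo}

\begin{coro}\label{coro:tables}
Let $n=d+1\geq4$.
\begin{enumerate}
\item For $i+l>n$, the group $H^i(\Ish^l_\sigma)$ vanishes unless $i<l<n$. Any finitely many arrays of nonnegative integers indexed by $\{(i,l):i<l<n,\ i+l>n\}$ are the arrays $\dim H^i(\Ish^l_\sigma)$ of combinatorially equivalent cones.
\item Nonnegative integers $b_0,\ldots,b_{d-1}$ are the first $d$ Betti numbers of a projective toric variety of dimension $d$ if and only if $b_0=1$, $b_1=0$, and $1\leq b_2\leq b_{2k}$ for $2\leq2k<d$. Any finitely many such sequences come from combinatorially equivalent polytopes.
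\end{enumerate}
\end{coro}

McConnell \cite{McC} discovered that the Betti numbers of a toric variety are not combinatorial invariants. The group $\bH^{1,1}(E)$ is nonzero exactly when the polytope of $E$ is Minkowski decomposable. Combinatorial types with both decomposable and indecomposable realizations were found by Meyer, Kallay \cite{Ka} and Smilansky \cite{Sm} for $d=3$, and by Wang and Yost \cite{WY} for all $d\geq4$. The main difficulty in Theorem \ref{theo:main} is to change one summand of $\Lambda(E)$ while keeping all the others fixed. For cones over simple or simplicial polytopes, by contrast, the local cohomology is combinatorial and is computed in \cite{KV1}.

\begin{rema}
Theorem \ref{theo:main} becomes false if all of degree $d$ is included. Indeed, $\sum_{q<d}(-1)^q\dim H^{1,q}(E)$ equals $\sum_F(-1)^{\dim F}\dim F$, summed over the nonempty faces of the polytope of $E$ (see \S\ref{sec:coh}). So the Hodge numbers in degrees at most $d$ of $\mathbb{P}^d$ and of $\mathbb{P}^1\times\mathbb{P}^{d-1}$ never occur in the same combinatorial type. We do not claim that $A_1,\ldots,A_r$ are the only modules occurring in the type that we construct.
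\end{rema}

\subsection{Lefschetz morphisms in all degrees}
We do not classify the entire modules $\bH(E)$, but we do classify their direct summands. This decides in every bidegree which powers of $L$ are always injective or always surjective.

\begin{theo}\label{theo:all}
Let $d\geq3$. A module $A$ is a direct summand of $\bH(E)$ for some polarized projective toric variety $E$ of dimension $d$ if and only if
\begin{enumerate}
\item $A^{p,q}=0$ unless $1\leq p\leq q\leq d-1$, and
\item $L^{d-2p}$ is injective on $A^{p,p}$ for $2p\leq d$.
\end{enumerate}
\end{theo}

\subsection{The defects of a combinatorial type}
Kim and Venkatesh use \eqref{eq:KV} to exhibit combinatorially equivalent $4$-dimensional cones of defects $0$ and $1$. They also realize each defect from $0$ to $n-3$ by some $n$-dimensional cone \cite[Example 1.7, Theorem 1.8]{KV2}. The next theorem is the optimal common strengthening of these facts. Here we control \emph{all} realizations of the type.

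\begin{theo}\label{theo:sets}
Let $n\geq3$ and let $\cD$ be any nonempty subset of $\{0,\ldots,n-3\}$. There is an $n$-dimensional cone $\sigma$ such that
\[ \{\lcdef(X_{\sigma'}):\sigma'\text{ is combinatorially equivalent to }\sigma\}=\cD. \]
Moreover, each of these $n$-dimensional varieties $X_{\sigma'}$ has defect $0$ away from its torus fixed point.
\end{theo}

In particular, the extreme values $0$ and $n-3$ occur for the same face lattice.

Our constructions rely on three ideas from polytope theory. These are the stellar subdivisions of Ewald and Shephard \cite{ES}, Richter-Gebert's method of assembling building blocks by connected sums \cite{RG}, and the capped prisms with perturbed edges which Kallay \cite{Ka} and Wang--Yost \cite[\S2]{WY} use to change decomposability.

\subsection{Organization of the paper}
In \S\ref{sec:prelim} we pass to polytopes and describe pyramids and connected sums. In \S\ref{sec:cores} we construct polytopes whose cohomology is governed by a chosen subcomplex. Theorems \ref{theo:main} and \ref{theo:all} and Corollary \ref{coro:tables} are proved in \S\ref{sec:lef}, and Theorem \ref{theo:sets} in \S\ref{sec:defect}.

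\section{Preliminaries}\label{sec:prelim}

Every module is a direct sum of \emph{strings} $J(p,q,m)$, the cyclic modules of dimension $m$ generated in bidegree $(p,q)$. Its isomorphism class is therefore insensitive to extension of scalars, and we work over $\QQ$. We write $A\langle a,b\rangle$ for $A$ with bidegrees raised by $(a,b)$. We ignore signs and nonzero scalars that depend only on the bidegree, since they do not affect isomorphism classes.

Polytopal complexes contain the empty cell, and $\partial P$ is the complex of proper faces of $P$. For a face $G$, the quotient polytope $P/G$ has one face for each face of $P$ containing $G$. A \emph{projective image} of $P$ is a polytope whose cone is linearly isomorphic over $\QQ$ to the cone over $P$. We put $I=[0,1]$.

\subsection{Cohomology of polytopes}\label{sec:coh}
A covariant functor $\Phi$ from the nonempty cells of a complex $K$ to vector spaces is a constructible sheaf on $K$. Its cohomology is computed by the cellular complex $C^q(K,\Phi)=\bigoplus_{\dim F=q}\Phi(F)$. If $\Phi$ is also defined on the empty cell, we write $\widetilde C$ and $\widetilde H$ for the augmented complex and its cohomology.

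Let $P\subset\RR^d$ be a $d$-polytope. For a face $F$, let $\cL(F)\subset\QQ^{d+1}$ be the span of the vectors $(v,1)$, with $v$ a vertex of $F$. Let $\rho$ be the last coordinate and $\cT(F)=\cL(F)\cap\ker\rho$. Set
\[ H^{p,q}(P)=H^q(P,\wed^p\cT),\qquad S^{p,q}(P)=H^q(P,\wed^p\cL). \]
Then $S(P)$ is a bigraded ring, which is the same for all projective images of $P$.

Let $\sigma$ be dual to the cone over $P\times\{1\}$. Then $\rho$ spans an interior ray of $\sigma$, and $P$ is the polytope of $E$. An $i$-dimensional face $\mu$ of $\sigma$ corresponds to a $(d-i)$-dimensional face $F$ of $P$, with $\mu^\perp=\cL(F)$. The pairings $\wed^{l-i}\mu^\perp\otimes\wed^{n-l}\mu^\perp\to\det\mu^\perp\simeq\QQ$ identify $\Ish^l_\sigma$ with the dual of $\widetilde C(P,\wed^{n-l}\cL)$. Hence $\Ish^n_\sigma$ is exact, and
\begin{equation}\label{eq:dual}
H^i(\Ish^l_\sigma)^\vee\simeq S^{n-l,d-i}(P)\qquad\text{for }l<n.
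\end{equation}
Similarly $H^{p,q}(P)\otimes\mathbb{C}=H^{p,q}(E)$; see \cite[\S12]{Da} or \cite[\S3]{KV2}. By \cite[Corollary 3.6]{KV2}, the sequence \eqref{eq:KV} is the cohomology sequence of
\begin{equation}\label{eq:ses}
0\to\wed^p\cT\to\wed^p\cL\xrightarrow{\iota_\rho}\wed^{p-1}\cT\to0.
\end{equation}
In particular the polarization is the cocycle assigning to each oriented edge its edge vector. We write $\bH(P)$ and $\Lambda(P)$ for $\bH(E)$ and $\Lambda(E)$. The powers of the polarization span a free module over the self-injective ring $\QQ[L]/(L^{d+1})$, so $\bH(P)$ is a direct summand of $H(P)$.

\begin{lemm}\label{lemm:nec}
The module $\bH(P)$ satisfies both conditions of Theorem \ref{theo:all}. In particular, $\Lambda(P)$ is admissible.
\end{lemm}
\begin{proof}
We have $\bH^{0,q}(P)=0$ since $P$ is contractible, and $C^q(P,\wed^p\cT)=0$ for $q<p$. The space $H^{p,d}(P)$ is the quotient of $\wed^p\QQ^d$ by the subspaces $\wed^p\cT(F)$, with $F$ a facet. Taking $d$ facets with independent normals shows that it vanishes for $p<d$. For $p=d$ it is spanned by $L^d$. Finally, $H^{p,p}(E)$ injects into $IH^{2p}(E)$; this is deduced from Weber's theorem \cite{We} in the proof of \cite[Proposition 1.5]{KV2}. Hard Lefschetz for intersection cohomology gives the second condition.
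\end{proof}

Writing $\Lambda=\Lambda(P)$, we obtain from \eqref{eq:KV} exact sequences
\begin{equation}\label{eq:SL}
0\to(\Lambda/L\Lambda)^{p,q}\to S^{p,q}(P)\to\ker(L|_{\Lambda^{p-1,q}})\to0\qquad(0<p+q<d).
\end{equation}
We call $P$ \emph{acyclic} if $S^k(P)=0$ for $0<k<d$, or equivalently if $\Lambda(P)=0$. We will often use that $p\geq1$ and $p+q<d$ imply $q\leq d-2$.

\subsection{Pyramids}
Let $\Pyr P=P*a$ be a pyramid with base $P$ and apex $a$.

\begin{lemm}\label{lemm:pyr}
There is an isomorphism $\bH(\Pyr P)\simeq\bH(P)\langle1,1\rangle$, natural for inclusions of faces of $P$. It identifies the restriction to the base with $L$.
\end{lemm}
\begin{proof}
Let $\ell$ be a linear form on $\cL(\Pyr P)$ with kernel $\cL(P)$. For $p\geq1$, contraction with $\ell$ on the cells $F*a$ gives a surjection
\[ C^q(\Pyr P,\wed^p\cT)\to C^{q-1}(P,\wed^{p-1}\cT). \]
Its kernel is a mapping cone of the identity of $C(P,\wed^p\cT)$, so it is a quasi-isomorphism. For $p\geq2$ there is a similar map with $\cL$ in place of $\cT$. Since $\iota_\ell$ and $\iota_\rho$ anticommute, these maps respect \eqref{eq:ses}, and hence $L$. They identify $H^{1,1}(\Pyr P)$ with $H^{0,0}(P)$, so they pass to $\bH$. Placing $a$ at the origin and $P$ at height one gives $\cT(F*a)=\cL(F)$, and the restriction to the base becomes the connecting map of \eqref{eq:ses}.
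\end{proof}

For $1\leq k\leq d-1$, let $\Gamma^d_k$ be the $(k-1)$-fold pyramid over the prism $\Delta^{d-k}\times I$. It is a $d$-polytope with $d+2$ facets.

\begin{lemm}\label{lemm:gamma}
The following hold for all realizations of $\Gamma^d_k$.
\begin{enumerate}
\item Every combinatorial isomorphism between two realizations is induced by a projective transformation.
\item $\bH(\Gamma^d_k)\simeq J(k,k,d-k)$.
\item In the range $q\leq d-2$, the restriction of $\bH$ to a facet $\Gamma^{d-1}_k$ is bijective (for $k\leq d-2$), and the restriction to a base $\Gamma^{d-1}_{k-1}$ is injective (for $k\geq2$).
\end{enumerate}
\end{lemm}
\begin{proof}
The facet equations embed the cone over the polytope as $\{x\in\RR^{d+2}_{\geq0}:\sum a_ix_i=0\}$. After rescaling, $a_i\in\{0,\pm1\}$, and the vertex--facet incidences determine $(a_i)$ up to a common sign. This proves (1). For $k=1$ the polytope is simple with $h$-vector $(1,2,\ldots,2,1)$. Hard Lefschetz then gives (2), and (3) holds because the cohomology of a simplicial projective toric variety surjects onto that of an invariant prime divisor. Lemma \ref{lemm:pyr} gives the remaining cases.
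\end{proof}

\subsection{Connected sums}
Let $P_1,P_2$ be $d$-polytopes, with a projective isomorphism between a facet of $P_1$ and a facet of $P_2$. After passing to projective images, they meet along this facet $F$, and their union is a polytope whose proper faces are those of $P_1$ and $P_2$ other than $F$ \cite[\S3.2]{RG}. This is the \emph{connected sum} $P=P_1\#_FP_2$. It can be made rational: put the two cones on opposite sides of a hyperplane $\{t=0\}$ and apply $(x,t)\mapsto(x+\lambda|t|z,t)$, with $z$ interior to the common facet and $\lambda\gg0$.

The combinatorial type of $P$ depends only on the combinatorial gluing data. A projective image of $P$ is a connected sum of projective images of $P_1$ and $P_2$.

For a $d$-polytope $P$, we write $\bH(P)\approx A$ if $\bH(P)$ is the direct sum of $A$ and a module concentrated in $q=d-1$. This implies $\Lambda(P)\simeq\Lambda_d(A)$.

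\begin{lemm}\label{lemm:MV}
Let $P=P_1\#_FP_2$. For $q\leq d-2$ there are exact sequences, compatible with $L$,
\[ \cdots\to\bH^{p,q}(P)\to\bH^{p,q}(P_1)\oplus\bH^{p,q}(P_2)\to\bH^{p,q}(F)\to\bH^{p,q+1}(P). \]
There are similar sequences for $S$, and the maps $S(P)\to S(P_i)$ are multiplicative in this range. Moreover:
\begin{enumerate}
\item If $F$ is a simplex, then $\bH(P)\approx\bH(P_1)\oplus\bH(P_2)$.
\item If $\bH(P_2)\approx0$, and $\bH(P_1)\to\bH(F)$ is injective for $q\leq d-2$ with cokernel $A$, then $\bH(P)\approx A\langle0,1\rangle$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $U$ be the complex of all faces of $P_1$ and $P_2$, and let $\Phi$ be $\wed^p\cT$ or $\wed^p\cL$. Define $C(U,\Phi)\to C(P,\Phi)$ by forgetting the component at $F$ and adding those at $P_1$ and $P_2$. This chain map is surjective. Its kernel is the injection $\Phi(F)\to\Phi(P)$, placed in degrees $d-1$ and $d$. So it is bijective on $H^q$ for $q\leq d-2$ and injective for $q=d-1$. It commutes with \eqref{eq:ses} and with restriction to $\partial P$. As $H^q(P,\Phi)\to H^q(\partial P,\Phi)$ is injective for $q<d$, it is multiplicative in this range.

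Now take the Mayer--Vietoris sequences of $U$. For $q<d$ the powers of the polarization form an exact subcomplex, so we may pass to $\bH$. In (1) and (2) we obtain a map from the stated module to $\bH(P)$ which is bijective for $q\leq d-2$ and injective for $q=d-1$. It splits because $\bH^{p,d}(P)=0$.
\end{proof}

\begin{lemm}\label{lemm:transmit}
Let $Y$ be a $d$-polytope with a facet $F$ of type $\Gamma^{d-1}_k$, where $2\leq k\leq d-2$. Then $Y'=Y\#_F\Gamma^d_k$ has a facet $F'$ of type $\Gamma^{d-1}_{k-1}$. For $q\leq d-2$, the map $\bH(Y')\to\bH(Y)$ is bijective, and it identifies the kernels of the restrictions to $F'$ and to $F$.
\end{lemm}
\begin{proof}
Take for $F'$ a base of $\Gamma^d_k$. By Lemmas \ref{lemm:gamma} and \ref{lemm:MV}, in this range the restriction to $F'$ is the composition $\bH(Y')\simeq\bH(Y)\to\bH(F)\simeq\bH(\Gamma^d_k)\hookrightarrow\bH(F')$.
\end{proof}

\section{Polytopes with a prescribed core}\label{sec:cores}

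\subsection{Cores}
\begin{defi}\label{defi:core}
A subcomplex $K\subset\partial P$ is a \emph{core} of $P$ if the following hold.
\begin{enumerate}
\item Every proper face $G$ of $P$ is a join $F*T$, where $F\in K$ and $T$ is a possibly empty simplex with no vertex in $K$. We write $F=\pi(G)$.
\item For each nonempty such $T$ there is a cell $F_T\in K$ with the following property: for $F\in K$, the join $F*T$ is a proper face if and only if $F\subset F_T$.
\end{enumerate}
\end{defi}

Here $F*T$ is an iterated pyramid over $F$. Both conditions depend only on the face lattice.

\begin{lemm}\label{lemm:core}
Let $Q$ be a polytope of dimension at least $2$ and $K\subsetneq\partial Q$ a subcomplex.
\begin{enumerate}
\item There is a polytope $Q_K$ of the same dimension with core $K$, whose combinatorial type depends only on that of $(Q,K)$. It has at least two simplex facets disjoint from $K$.
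\item Move the vertices of $K$ slightly, preserving the dimension of the affine hull of each cell. Then the combinatorial type of $Q_K$ does not change.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) The stellar subdivision at a proper face $G$ is realized by adding a rational point $t_G$ just outside the relative interior of $G$ \cite{ES}. Do this for all proper faces not in $K$, in order of decreasing dimension. The resulting polytope $Q'$ has the proper faces
\[ F*t_{G_1}*\cdots*t_{G_k},\qquad F\in K,\quad G_i\in\partial Q\setminus K,\quad F\subsetneq G_1\subsetneq\cdots\subsetneq G_k,\quad k\geq0. \]
So $Q'$ satisfies the first condition of Definition \ref{defi:core}. Repeat the construction with $(Q',K)$ to get $Q_K$. The second condition now holds, with $F_T=\pi(G_1)$ for $T=t_{G_1}*\cdots*t_{G_k}$. The complete flags of $Q'$ starting at a vertex outside $K$ give simplex facets.

(2) Let $\widetilde Q$ be the new convex hull. The vertices of each facet $F*T$ of $Q_K$ still span a hyperplane, with all other vertices strictly on one side. Intersecting these facets embeds the face lattice of $Q_K$ in that of $\widetilde Q$. The two lattices have equal rank, and their intervals of length two have four elements. Hence the set of complete flags in the image is closed under changing one face. Such changes connect all complete flags of $\widetilde Q$, so the embedding is onto.
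\end{proof}

For a polytope $B$, we define its \emph{cap} as $\Kap(B)=(\Pyr B)_K$, where $K$ consists of all faces of the base $B$.

\subsection{Cohomology in terms of the core}
For a covariant functor $\Phi$ on the poset $K$, including the empty cell, let $\colim^K_j\Phi$ be the $j$-th left derived colimit. Let $\QQ_{\geq F}$ be the functor equal to $\QQ$ on the cells containing $F$ and to $0$ elsewhere. It is projective with colimit $\QQ$, and every $\Phi$ has a finite resolution by sums of such functors.

\begin{lemm}\label{lemm:colim}
Let $P$ be a $d$-polytope and $K\subset\partial P$ a subcomplex. Assume that every proper face $G$ contains a largest cell $\pi(G)$ of $K$. Then
\[ \widetilde H^{d-1-j}(\partial P,\Phi\circ\pi)\simeq\colim^K_j\Phi. \]
\end{lemm}
\begin{proof}
The complex $\widetilde C(\partial P,\Phi\circ\pi)$ is an exact functor of $\Phi$. Summing over the coherently oriented facets gives a natural augmentation to $\colim^K\Phi$. For $\Phi=\QQ_{\geq F}$, the complex is a shift of the augmented cochain complex of the sphere $\partial(P/F)$, so it resolves $\QQ$. It therefore computes the derived functors.
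\end{proof}

A \emph{belt} over a polytope $B$ is a complex combinatorially isomorphic to $\partial B\times I$. We denote its cells by $F\times0$, $F\times1$ and $F\times I$, and define a sheaf on $\partial B$ by $\cW(F)=\cL(F\times I)$.

\begin{prop}\label{prop:core}
Let $p\geq1$.
\begin{enumerate}
\item If $K$ is a core of a $d$-polytope $P$, then $S^{p,q}(P)\simeq\colim^K_{d-1-q}\wed^p\cL$ for $q\leq d-2$.
\item These groups vanish if $K$ has at most two maximal cells. In particular, $\bH(\Kap(B))\approx0$, and the same holds for its projective images.
\item If $K$ is a belt over a $c$-polytope $B$, then $\colim^K_j\wed^p\cL\simeq H^{c-1-j}(\partial B,\wed^p\cW)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For a proper face $G$, the space $\cL(G)$ is the direct sum of $\cL(\pi(G))$ and one line for each vertex of $G$ outside $K$. Taking exterior powers, we get for every subcomplex $D\subset\partial P$ a decomposition of complexes
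\begin{equation}\label{eq:split}
C(D,\wed^p\cL)=\bigoplus_TC_T(D),\qquad C_T(D)=\bigoplus_{T\subset G\in D}\wed^{p-|T|}\cL(\pi(G)).
\end{equation}
Here $T$ runs over the simplices of $\partial P$ with no vertex in $K$, and $|T|$ is the number of vertices. For $T\neq\emptyset$, apply Lemma \ref{lemm:colim} to $P/T$ and the complex of faces of $(F_T*T)/T$. This complex has a largest cell, so its colimit functor is exact. Thus $C_T(\partial P)$ has cohomology only in degree $d-1$. For $T=\emptyset$, apply Lemma \ref{lemm:colim} to $P$ and $K$. This proves (1), since $P$ and $\partial P$ have the same cohomology for $q\leq d-2$.

(2) If $K$ consists of the faces of $F_1$ and $F_2$, then $\Phi(F_1\cap F_2)\to\Phi(F_1)\oplus\Phi(F_2)$ computes the derived colimits, as one checks on the $\QQ_{\geq F}$. For $\Phi=\wed^p\cL$ this map is injective. For a cap, \eqref{eq:KV} then shows that $L$ maps onto $H^{p,q}$ whenever $p\geq1$ and $q\leq d-2$.

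(3) Restriction along $F\mapsto F\times I$ is exact. It sends the projectives attached to $F\times0$, $F\times1$ and $F\times I$ to $\QQ_{\geq F}$. So it preserves derived colimits, and we apply Lemma \ref{lemm:colim} to $B$ and $\partial B$.
\end{proof}

\section{Realizing Lefschetz morphisms}\label{sec:lef}

The main step is to find two realizations of one polytope, of which one is acyclic and the other has a single string. We do this by an induction on the dimension in which the two realizations exchange roles at each step.

\subsection{A second Lefschetz sequence}
A class $e\in S^{1,1}(P)=H^1(P,\cL)$ defines an extension $0\to\cL\to\cW_e\to\QQ\to0$. Put $W^{p,q}(P,e)=H^q(P,\wed^p\cW_e)$. As in \eqref{eq:ses}, exterior powers give exact sequences
\begin{equation}\label{eq:gysin}
S^{p-1,q-1}(P)\xrightarrow{e}S^{p,q}(P)\to W^{p,q}(P,e)\to S^{p-1,q}(P)\xrightarrow{e}S^{p,q+1}(P).
\end{equation}
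We call $(P,e)$ \emph{polynomial} if the map from the polynomial ring $\QQ[e]$ to $S(P)$ is bijective in degrees less than $\dim P$ and injective in degree $\dim P$. By \eqref{eq:gysin}, this is equivalent to
\begin{equation}\label{eq:poly}
W^k(P,e)=0\qquad\text{for }0<k<\dim P.
\end{equation}

These extensions have a geometric model. Let $B\subset\RR^c$ be a $c$-polytope and $e\in S^{1,1}(B)$. Since $H^1(B,\QQ)=0$, we can represent $e$ by a cocycle with values in $\cT$. As a cocycle with values in the constant sheaf $\QQ^c$, it is the coboundary of a family $(u_v)$ indexed by the vertices. We take $u_v=0$ if $e=0$. The graph of a face $F$ is connected, so $u_v-u_w\in\cT(F)$ for all vertices $v,w$ of $F$.

To \emph{twist} $B\times I$ by $e$ means to move each vertex $(v,1)$ to $(v+\epsilon u_v,1)$, for a small rational $\epsilon>0$. This preserves the dimensions of all cells. Afterwards $\cL(F\times I)$ is spanned by $\cL(F\times0)$ and the edge vector $(\epsilon u_v,1)$, for any vertex $v$ of $F$. So $F\mapsto\cL(F\times I)$ is an extension with class $\epsilon e$, and is isomorphic to $\cW_e$ as a sheaf.

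The following proposition extends any class $e$ to a polynomial pair of one dimension higher, using a combinatorial type that does not depend on $e$.

\begin{prop}\label{prop:extend}
Let $d\geq3$, let $B$ be a $(d-1)$-polytope, and let $e\in S^{1,1}(B)$. There is a polynomial pair $(Z,h)$ of dimension $d$, with a facet $B'$ combinatorially identified with $B$, such that:
\begin{enumerate}
\item the combinatorial type of $(Z,B')$ depends only on that of $B$;
\item if $(B,e)$ is polynomial, then so is $(B',h|_{B'})$;
\item if $e=0$, then $B'$ is a translate of $B$ and $h|_{B'}=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Q=\Kap(B)$, identified with the facet $Q\times0$ of $Q\times I$. Let $K$ consist of the faces of the two facets $Q$ and $B\times I$. Let $R$ be the $(d+1)$-polytope obtained from $(Q\times I)_K$ by twisting $B\times I$ by $e$. By Lemma \ref{lemm:core}, it has core $K$, and its type depends only on that of $B$.

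Let $Z$ be the section of $R$ by a hyperplane parallel and sufficiently close to the facet $Q$. Let $D$ be the complex of faces of $R$ disjoint from $Q$. The nonempty faces of $Z$ are the sets $G\cap Z$, where $G$ is a face of $R$ lying neither in $Q$ nor in $D$. The equation of the hyperplane exhibits $G\cap Z\mapsto\cL(G)$ as an extension of $\QQ$ by the sheaf $\cL$ of $Z$. Let $h$ be its class, and let $B'=(B\times I)\cap Z$. Then (1) and (3) are clear. Since $\cW_h|_{B'}\simeq\cW_e$, the criterion \eqref{eq:poly} gives (2).

To prove that $(Z,h)$ is polynomial, it suffices to show that $W^{p,q}(Z,h)=0$ for $p\geq1$ and $q\leq d-2$. By construction this group is $H^{q+1}(R,Q\sqcup D;\wed^p\cL)$, so we have an exact sequence
\[ S^{p,q}(Q)\oplus H^q(D,\wed^p\cL)\to W^{p,q}(Z,h)\to S^{p,q+1}(R). \]
The groups $S^{p,q}(Q)$ and $S^{p,q+1}(R)$ vanish by Proposition \ref{prop:core}(2). It remains to show that no summand $C_T(D)$ in \eqref{eq:split} has cohomology in degree less than $d$.

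If $T\neq\emptyset$ and $F_T$ is disjoint from $Q$, then $C_T(D)=C_T(\partial R)$. We saw above that this complex has cohomology only in degree $d$.

Otherwise $T=\emptyset$ or $F_T$ meets $Q$. We claim that $\bigoplus_{T\subset G\in D}\Phi(\pi(G))$ is then exact for every functor $\Phi$ on $K\cap D$. It is enough to take $\Phi=\QQ_{\geq F}$ with $F*T\in D$. Define a proper face $H\supsetneq F*T$ of $R$ as follows.
\begin{itemize}
\item If $F=T=\emptyset$, let $H=Q$.
\item If $F=\emptyset$ and $T\neq\emptyset$, let $H=(F_T\cap Q)*T$.
\item If $F\neq\emptyset$, then $F=F_0\times1$ for a face $F_0$ of $B$. Let $H=(F_0\times I)*T$.
\end{itemize}
In the last case $H$ is a face, because a cell of $K$ containing $F_0\times1$ meets $Q$ if and only if it contains $F_0\times I$. In all three cases, a face $G\supset F*T$ belongs to $D$ if and only if $G\cap H=F*T$.

Our complex is therefore a shift of the augmented cochain complex of the faces of $R/(F*T)$ that are disjoint from the nonempty proper face $H/(F*T)$. The union of these faces is a deformation retract of the complement of $H/(F*T)$ in $R/(F*T)$, which is nonempty and convex. This proves the claim.
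\end{proof}

\begin{prop}\label{prop:two}
For every $d\geq2$ there are combinatorially equivalent $d$-polytopes $B_0$ and $B_1$, having a simplex facet, such that $B_0$ is acyclic and $(B_1,e)$ is polynomial for some $e$.
\end{prop}
\begin{proof}
For $d=2$, take a square for both, with any $e\neq0$. Let $d\geq3$, and let $(B,e)$ be either of the pairs $(B_0,0)$ and $(B_1,e)$ in dimension $d-1$. With the notation of Proposition \ref{prop:extend}, put
\[ P=Z\#_{B'}\Kap(B'). \]
The two polytopes $P$ are combinatorially equivalent and have simplex facets. For $p\geq1$ and $q\leq d-2$, Lemma \ref{lemm:MV} and Proposition \ref{prop:core}(2) give an exact sequence
\[ S^{p,q-1}(Z)\to S^{p,q-1}(B')\to S^{p,q}(P)\to S^{p,q}(Z)\to S^{p,q}(B'). \]

Suppose that we started from $(B_1,e)$. Both $(Z,h)$ and $(B',h|_{B'})$ are polynomial. So $S^k(Z)\to S^k(B')$ is bijective for $k<d-1$ and injective for $k=d-1$. Hence $P$ is acyclic.

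Suppose that we started from $(B_0,0)$. Then $B'$ is acyclic, so $S^k(P)\to S^k(Z)$ is injective for $k<d$. Since $h|_{B'}=0$, the class $h$ lifts to some $e'\in S^{1,1}(P)$. If $2p\leq d$, then $p\leq d-2$, and $(e')^p$ maps to $h^p\neq0$. Hence $(P,e')$ is polynomial.
\end{proof}

\subsection{Switches}
An admissible string $J(p,q,m)$ has $p+q<d$. We call it \emph{long} if $p+q+2m>d$, and \emph{short} otherwise. A long string is determined by $(p,q)$. A short one has $p<q$.

\begin{defi}
A \emph{switch} for an admissible module $A$ is a pair $(P_0,P_1)$ of combinatorially equivalent $d$-polytopes with at least two simplex facets, such that $P_0$ is acyclic and $\Lambda(P)\simeq A$ for every projective image $P$ of $P_1$.
\end{defi}

\begin{lemm}\label{lemm:basic}
For $d\geq3$ there is a switch $(\Sigma^d_0,\Sigma^d_1)$ for the long string generated in bidegree $(1,1)$. It has a facet $F$ of type $\Gamma^{d-1}_1$ such that $\bH(\Sigma^d_1)\to\bH(F)$ is bijective in degrees less than $d$, and this remains true for projective images.
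\end{lemm}
\begin{proof}
Let $(B,e)$ be either of the pairs $(B_0,0)$ and $(B_1,e)$ of Proposition \ref{prop:two} in dimension $d-1$. Let $K=\partial B\times I$, and let $\Sigma$ be obtained from $(B\times I)_K$ by twisting by $e$. The two polytopes $\Sigma$ are combinatorially equivalent by Lemma \ref{lemm:core}. A simplex facet of $B$ gives a facet $F=\Delta^{d-2}\times I$. By Proposition \ref{prop:core}, for $p\geq1$ and $q\leq d-2$ we have
\[ S^{p,q}(\Sigma)\simeq H^{q-1}(\partial B,\wed^p\cW_e)=W^{p,q-1}(B,e). \]
For $(B_1,e)$ we get an acyclic polytope by \eqref{eq:poly}, and we call it $\Sigma^d_0$.

Let $\Sigma^d_1$ be the polytope coming from $(B_0,0)$. Here the right side is $S^{p,q-1}(B_0)\oplus S^{p-1,q-1}(B_0)$. So the only nonzero group with $0<p+q<d$ is $S^{1,1}(\Sigma^d_1)\simeq\QQ$. By \eqref{eq:SL}, the module $\Lambda$ of any projective image is the long string generated in bidegree $(1,1)$.

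Consider the cochain on $\Sigma^d_1$ that assigns the vertical unit vector to each edge $v\times I$, and zero to all other edges. It is a cocycle, because every $2$-face containing an edge $v\times I$ is a rectangle of $K$. Its restriction to $F$ vanishes on some edges but not on all. Since $C^0(F,\cT)=0$, its class is not a multiple of the polarization. Thus restriction to $F$ is nonzero on $\bH^{1,1}=S^{1,1}$, which is a projectively invariant statement. As $\bH(F)\simeq J(1,1,d-2)$, and $2p<d$ implies $p\leq d-2$, the last assertion follows.
\end{proof}

For a polytope $B$, Lemma \ref{lemm:pyr}, Lemma \ref{lemm:MV}(2) and Proposition \ref{prop:core}(2) give
\begin{equation}\label{eq:shifts}
\bH(\Pyr B)\simeq\bH(B)\langle1,1\rangle,\qquad\bH(\Kap(B)\#_B\Kap(B))\approx\bH(B)\langle0,1\rangle.
\end{equation}
We call the second polytope the \emph{double cap} of $B$. Both operations raise the dimension by one. The formulas hold for all projective images, with $B$ replaced by the corresponding projective image.

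\begin{prop}\label{prop:switch}
Every admissible string has a switch.
\end{prop}
\begin{proof}
By \eqref{eq:shifts}, a switch for $A$ in dimension $d-1$ yields switches for $\Lambda_d(A\langle1,1\rangle)$ and $A\langle0,1\rangle$ in dimension $d$. For the long string generated in bidegree $(p,q)$, start from Lemma \ref{lemm:basic} in dimension $d-q+1\geq3$, and take $p-1$ pyramids and $q-p$ double caps. A short string $J(p,q,m)$ is obtained from $J(1,2,m)$ in dimension $d-q+2\geq2m+3$ by $p-1$ pyramids and $q-p-1$ double caps. So it remains to treat $J(1,2,m)$ with $d\geq2m+3$.

For $i=0,1$, the $m$-fold pyramid over $\Sigma^{d-m}_i$ has a facet of type $\Gamma^{d-1}_{m+1}$. Apply Lemma \ref{lemm:transmit} $m$ times, with the same combinatorial gluings for both values of $i$; this is possible by Lemma \ref{lemm:gamma}(1). We obtain combinatorially equivalent $d$-polytopes $Y_0$ and $Y_1$, with a facet $F$ of type $\Gamma^{d-1}_1$. By Lemmas \ref{lemm:pyr}, \ref{lemm:transmit} and \ref{lemm:basic}, the polytope $Y_0$ is acyclic, and in degrees less than $d$ the map $\bH(Y_1)\to\bH(F)$ is injective with image $\bigoplus_{p>m}\bH^{p,p}(F)$. This holds for all projective images. Now put
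\[ P_0=Y_0\#_F\Sigma^d_1,\qquad P_1=Y_1\#_F\Sigma^d_0, \]
again with the same combinatorial gluing. These polytopes are combinatorially equivalent and keep the simplex facets of $\Sigma^d_i$.

In degrees less than $d$, the map $\bH(Y_i)\oplus\bH(\Sigma^d_{1-i})\to\bH(F)$ is injective. Its cokernel in these degrees is $0$ for $i=0$, and $J(1,1,m)$ for $i=1$. Since $2(m+1)<d$, Lemma \ref{lemm:MV} gives $\Lambda(P_0)=0$ and $\Lambda(P_1)\simeq J(1,2,m)$. The same argument applies to every projective image.
\end{proof}

\subsection{Proofs of the realization theorems}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Admissibility is Lemma \ref{lemm:nec}. For the converse, we may assume that some $A_s$ is nonzero, since otherwise a simplex works. Decompose each $A_s$ into strings, which are admissible. Choose a switch for every string of every $A_s$, and arrange all these switches in a row. Fix identifications between simplex facets of consecutive switches, using different facets for the two neighbors.

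For each $s$, take the member $P_1$ of the switches belonging to $A_s$, and the member $P_0$ of all the others. Let $P^{(s)}$ be their connected sum along the chosen facets. Its combinatorial type is independent of $s$. Repeated use of Lemma \ref{lemm:MV}(1) gives $\Lambda(P^{(s)})\simeq A_s$. The cones and rays attached to the $P^{(s)}$ in \S\ref{sec:coh} are as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:tables}]
Under \eqref{eq:dual}, the conditions $i<l<n$ and $i+l>n$ become $1\leq p\leq q$ and $p+q<d$. By \eqref{eq:SL} and admissibility, no other $S^{p,q}$ with $0<p+q<d$ is nonzero. If $\Lambda$ is a sum of long strings, then $\dim S^{p,q}$ is the number of them generated in bidegree $(p,q)$. So (1) follows from Theorem \ref{theo:main}.

The conditions in (2) are necessary by admissibility. To realize them, take $b_2-1$ long strings generated in bidegree $(1,1)$, and add the appropriate number of copies of $J(1,k-1,1)$ for each $3\leq k<d$.
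\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:all}]
Necessity is Lemma \ref{lemm:nec}. By Lemma \ref{lemm:MV}(1), it suffices to realize each allowed string as a summand of $\bH$ for all projective images of some polytope with two simplex facets. The allowed strings $J(p,q,m)$ are those with $1\leq p\leq q$ and $q+m\leq d$, subject to $2p+m>d$ if $p=q$.

Suppose $p=q$. Put $k=2p+m-1-d\geq0$, $a=p-k\geq1$ and $c=d-k$, so that $m=c-2a+1$. Truncate two vertices of $\Delta^a\times\Delta^{c-a}$. This simple polytope has two simplex facets and satisfies $h_a>h_{a-1}$. By hard Lefschetz, it has the summand $J(a,a,m)$. Now take $k$ pyramids.

Suppose $p<q$. By \eqref{eq:shifts} we reduce to $J(1,2,m)$ with $m\leq d-2$. Start from $\Gamma^d_{m+1}$ and its base $\Gamma^{d-1}_m$, and apply Lemma \ref{lemm:transmit} $m-1$ times. We get a polytope $Y$ with a facet $F$ of type $\Gamma^{d-1}_1$. By Lemma \ref{lemm:gamma}, the map $\bH(Y)\to\bH(F)$ is injective for $q\leq d-2$, with cokernel $J(1,1,m)$. Lemma \ref{lemm:MV}(2) gives $\bH(Y\#_F\Kap(F))\approx J(1,2,m)$.
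\end{proof}

\section{The local cohomological defects of a combinatorial type}\label{sec:defect}

For a subcomplex $K$ of the boundary of a polytope, put
\[ \delta(K)=\max\left(\{0\}\cup\{j+1-p:\ p\geq1,\ \colim^K_j\wed^p\cL\neq0\}\right). \]

\begin{lemm}\label{lemm:local}
Suppose that $P$ has a core $K$ whose cells are simple polytopes. Let $X$ be the toric variety of the cone $\sigma$ attached to $P$. Then $\lcdef(X)=\delta(K)$, and $X$ has defect $0$ away from the torus fixed point.
\end{lemm}
\begin{proof}
We use \eqref{eq:lcdef} and \eqref{eq:dual}. The zero face contributes $0$. Any other proper face $\tau$ of $\sigma$ is dual to the cone over $P/G$, for a nonempty proper face $G=F*T$ of $P$. If $T\neq\emptyset$, the faces of $(F_T*T)/G$ form a core of $P/G$. If $T=\emptyset$, then $P/G$ is simplicial because the cells of $K$ are simple, so $\{\emptyset\}$ is a core. In both cases $P/G$ is acyclic by Proposition \ref{prop:core}(2), and $\tau$ makes no positive contribution. Finally, a group $S^{p,d-1-j}(P)\neq0$ contributes $j+1-p$, and we conclude by Proposition \ref{prop:core}(1).
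\end{proof}

\begin{lemm}\label{lemm:belts}
Let $c\geq2$, and let $K$ be any belt over a $c$-polytope $B$ in the boundary of a polytope.
\begin{enumerate}
\item If $B=\Delta^c$, then $\delta(K)=c-1$.
\item If $B=\Delta^a\times\Delta^b$ with $a=\lfloor c/2\rfloor$ and $b=\lceil c/2\rceil$, then $\delta(K)\in\{0,c-1\}$.
\item In case (2), the belt of a frustum of a pyramid over $B$ has $\delta=c-1$. After a general small perturbation of the facet hyperplanes of the frustum, it has $\delta=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
By Proposition \ref{prop:core}(3), we have $\delta(K)\leq c-1$, with equality if
\[ H^0(\partial B,\cW)=\bigcap_{F\neq\emptyset}\cW(F)\neq0. \]
This proves (2) when $B$ is a square. It also proves the first assertion of (3), since the apex of the pyramid gives a common vector.

For a vertex $v$ of $B$, let $V_v$ be the sum of the spaces $\cW(vw)$ over the $c$ edges $vw$ at $v$. We have $\dim\cW(F)=\dim F+2$, so $\dim V_v\leq c+2$. The space $V_v$ contains $\cW(F)$ for every proper face $F\ni v$. Distinct faces of a convex polytope have distinct spans, so $\dim V_v=c+2$. Hence the lines $\cW(vw)/\cW(v)$ are independent, and the spaces $\cW(F)/\cW(v)$ are the corresponding coordinate subspaces of $V_v/\cW(v)$.

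Assume that $B$ is not a square. If $vw$ and $wu$ are distinct edges, then $u$ is adjacent to $v$ or lies on a square face with $v$, and such a face is proper. In either case $\cW(wu)=\cW(w)+\cW(u)\subset V_v$. Thus $V=V_v$ is independent of $v$. The latter also holds in (3) when $B$ is a square, because the frustum has dimension $c+1$.

Each facet $F_i$ of $B$ now gives a hyperplane $\cW(F_i)=\ker f_i$ in $V$, and
\[ \cW(F)=\bigcap_{F_i\supset F}\ker f_i. \]
If the $f_i$ do not span $V^\vee$, they have a common nonzero kernel and $\delta(K)=c-1$. This always happens in (1), where there are only $c+1$ of them.

Otherwise we are in case (2), and the $c+2$ forms $f_i$ are a basis of $V^\vee$. This includes the general perturbation in (3), which preserves the type of the frustum because the frustum is simple. Let $N=\partial\Delta^a*\partial\Delta^b$ be the simplicial sphere dual to $\partial B$, whose vertices are the indices $i$. The dual basis of $(f_i)$ splits $\wed^p\cW$ and gives
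\[ H^{c-1-j}(\partial B,\wed^p\cW)\simeq\bigoplus_{|\alpha|=p}H_j(N\setminus\alpha,\QQ), \]
where $N\setminus\alpha$ is the subcomplex induced on the vertices outside $\alpha$. For nonempty $\alpha$, this subcomplex is empty or a cone, unless $\alpha$ is the vertex set of one of the two factors. In those two cases $j+1-p$ is at most $b-a-1$ and $a-b-1$ respectively, and neither is positive. The terms with $j=0$ make no positive contribution either. So $\delta(K)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sets}]
Let $d=n-1$ and $s_0=\min\cD$. For each positive $s\in\cD$ we choose a polytope $B_s$ of dimension $s+1\leq d-1$. It is a simplex if $s=s_0$, and the product in Lemma \ref{lemm:belts}(2) otherwise.

We first place belts over all the $B_s$ on one polytope. Put $B_s$ in $\RR^{d-1}$ with the origin in its relative interior, and consider the frustum $\{(y,t):1\leq t\leq2,\ y\in tB_s\}$. For a nonempty proper face $F$ of $B_s$, choose a linear form $g$ with $g\leq1$ on $B_s$ and equality exactly on $F$. The three cells of the belt over $F$ are the faces where $\lambda t-g(y)$ is minimal, for $\lambda=\frac12,1,\frac32$. So every cell of the belt is cut out by a nonvertical hyperplane supporting the frustum from below.

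Choose distinct rational points $z_s\in\RR^{d-1}$, and apply to the $s$-th frustum the affine map
\[ (y,t)\mapsto\left(z_s+\epsilon y,\ |z_s|^2+2\epsilon\langle z_s,y\rangle+\epsilon^2t\right). \]
As $\epsilon\to0$, the frustum shrinks to a point of the paraboloid $t=|y|^2$, and the chosen hyperplanes converge to the tangent hyperplane at that point. Let $Q$ be the convex hull of these images and of $d+1$ further affinely independent rational points of the paraboloid. For small rational $\epsilon>0$, the belts $K_s$ are disjoint subcomplexes of $\partial Q$. Let $K$ be their union, put $P=Q_K$, and let $\sigma$ be the cone attached to $P$.

Every cone $\sigma'$ combinatorially equivalent to $\sigma$ comes from a realization $P'$ of $P$. The corresponding subcomplex $K'=\bigcup K'_s$ is a core of $P'$ with simple cells. For $p\geq1$, the functor $\wed^p\cL$ vanishes on the empty cell, so its derived colimits over $K'$ are the direct sums of those over the $K'_s$. By Lemma \ref{lemm:local}, the variety $X_{\sigma'}$ has defect $0$ away from its fixed point, and
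\[ \lcdef(X_{\sigma'})=\max\left(\{0\}\cup\{\delta(K'_s):s\in\cD,\ s>0\}\right). \]
By Lemma \ref{lemm:belts}, we have $\delta(K'_{s_0})=s_0$ if $s_0>0$, and $\delta(K'_s)\in\{0,s\}$ for $s>s_0$. Hence $\lcdef(X_{\sigma'})\in\cD$.

Conversely, fix $s\in\cD$. Perturb the belts $K_t$ with $t>s$ as in Lemma \ref{lemm:belts}(3), and leave the others unchanged. By Lemma \ref{lemm:core}(2) we obtain a realization of $P$, and by the formula above its defect is $s$.
\end{proof}

\end{document}
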